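\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{A short proof of Mordell--Lang for $\Ga\times A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over $\Qbar$. The main theorem of a paper of
Ghioca, Hu, Scanlon and Zannier says that, under the Bombieri--Lang
conjecture, a subvariety of $\Ga\times A$ meets a finitely generated subgroup
in a finite union of cosets. We give a short proof which does not need the
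conjecture. It rests on Faltings' approximation theorem and on Vojta's
inequality, the latter applied after lifting the additive coordinate to a
curve of genus $2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Varieties are taken over $\Qbar$ unless another field is named, and are
identified with their sets of $\Qbar$-points. Subvarieties are closed but may
be reducible. We write $h$ for the absolute logarithmic Weil height.

By a theorem of Faltings \cite{Fal94}, the points of a finitely generated
subgroup of an abelian variety $A$ which lie on a given subvariety form
finitely many cosets. Ghioca, Hu, Scanlon and Zannier \cite{GHSZ} noted that
the analogous statement fails for $\Ga^2$ and for $\Ga\times\mathbb{G}_m$, and
they turned to $\Ga\times A$. Their main theorem \cite[Theorem~1.4]{GHSZ} is
the following statement, with the Bombieri--Lang conjecture as an additional
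hypothesis.

\begin{theorem}
\label{thm:main}
Let $A$ be an abelian variety over $\Qbar$, let $V\subseteq\Ga\times A$ be a
subvariety, and let $\Gamma\leq(\Ga\times A)(\Qbar)$ be finitely generated.
Then $V\cap\Gamma$ is a finite union of cosets of subgroups of $\Gamma$.
\end{theorem}

The argument of \cite{GHSZ} uses \cite{Fal94} and Stein factorization to reach
a finite cover of $A$. Kawamata's structure theorem, the Chevalley--Weil
theorem and the Bombieri--Lang conjecture then force this cover to be an
abelian variety, and the last step invokes Faltings' theorem
\cite[Theorem~2]{Fal91} for integral points. That step appears to need a
further argument when $\dim A\geq2$ (see Remark~\ref{rem:integral}). Levin
\cite[\S1]{Lev26} reports that proofs of Vojta's general conjecture, which
contains the Bombieri--Lang conjecture, were announced in December 2026. We
make no use of them.

Our proof involves no varieties of general type, no \'etale covers, and no
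distinction between ramified and unramified cases. It has two substantial
inputs, both stated in Section~\ref{sec:finite}. One is
\cite[Theorem~2]{Fal91}, as in \cite{GHSZ}. The other is the usual Vojta
inequality for a fixed subvariety of an abelian variety. This is the
inequality behind \cite{Fal94}, and it replaces the appeal to that paper.

For a subvariety $V$ of a commutative algebraic group, let $Z(V)$ be the union
of all translates of nonzero connected algebraic subgroups that are contained
in $V$. A standard reduction, given in Section~\ref{sec:main}, derives
Theorem~\ref{thm:main} from the following finiteness statement.

\begin{theorem}
\label{thm:finite}
Let $A$ be an abelian variety over a number field $K$, let $S$ be a finite set
of places of $K$ containing the archimedean ones, and let $\cO_S$ be the ring
of $S$-integers. For every subvariety $V\subseteq\Ga\times A$, only finitely
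many points of $\cO_S\times A(K)$ lie in $V\setminus Z(V)$.
\end{theorem}

Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}, in two steps.
First, for a point $(t,x)$ as in the theorem, the integrality of $t$ makes
$h(t)$ negligible compared with $h(x)$. Second, we lift $t$ to a point $z$ of
a fixed curve of genus $2$, with Jacobian $J$. The points $(z,x)$ then lie on
a fixed subvariety of $J\times A$. They need not lie in a group of finite
rank, but $z$ is too small to affect their limiting directions, and this is
enough for Vojta's inequality.

The conclusion of the second step is not new. It also follows from McQuillan's
height bound for families of subvarieties of an abelian variety, as recalled
in \cite[\S2]{Lev26}; see also \cite{vB15}. The lifting lets us prove what we
need in a few lines, without that theorem. The idea that Vojta's inequality
tolerates perturbations of small height comes from work on ``Mordell--Lang
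plus Bogomolov''; see R\'emond \cite{Rem03} and Ge \cite{Ge22}, and compare
Evertse's results for tori \cite{Eve02}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\noindent
Put $G=\Ga\times A$. Every connected algebraic subgroup $H$ of $G$, or of
$G_{\bC}$, has the form $\Ga\times B$ or $\{0\}\times B$ with $B$ an abelian
subvariety. Indeed, if $H$ does not contain $\Ga$, then it meets $\Ga$
trivially, so it embeds in $A$, is complete, and projects to $0$ in $\Ga$.
Hence these subgroups are defined over $\Qbar$, and there are countably many
of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:finite}]
Replacing $V$ by the irreducible components of the Zariski closure of
$V\cap\Gamma$, it suffices to show that if $V$ is irreducible and
$V\cap\Gamma$ is dense in $V$, then $V$ is a translate of an algebraic
subgroup. We use induction on $\dim V$, for all $A$ and $\Gamma$ at once. The
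case of a point is clear, so let $\dim V>0$. Since $\Gamma$ is finitely
generated, it lies in $\cO_S\times A(K)$ for suitable $K$ and $S$. By
Theorem~\ref{thm:finite}, the set $Z(V)$ is dense in $V$.

We claim that $V+H=V$ for some nonzero connected algebraic subgroup $H$. For
abelian varieties this is classical (see \cite{Kaw80}), and we recall a
standard argument which works for $G$. Extend scalars to $\bC$, and view a
nonzero $\xi\in\Lie G$ as an invariant derivation $\partial_\xi$. By Taylor's
formula and analytic continuation, $p+\exp(\bC\xi)\subseteq V(\bC)$ if and
only if $(\partial_\xi^kf)(p)=0$ for all $k\geq0$ and all equations $f$ of $V$
in an affine neighbourhood of $p$. These conditions are algebraic in $p$ and
homogeneous in $\xi$. They therefore define a Zariski closed subset of
$V_{\bC}\times\bP(\Lie G)$, whose image in $V_{\bC}$ is closed. This image is
$Z(V_{\bC})$, because the Zariski closure of $\exp(\bC\xi)$ is a nonzero
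connected algebraic subgroup. Being closed and dense, $Z(V_{\bC})$ is all of
$V(\bC)$. Thus $V(\bC)$ is the union of the countably many Zariski closed sets
$\{p: p+H\subseteq V_{\bC}\}$, with $H$ nonzero and connected. As $V$ is
irreducible, one of them equals $V(\bC)$, which proves the claim.

Let $q\colon G\to G/H$ be the quotient map. By the description of $H$ above,
$G/H$ is a closed subgroup of $\Ga\times(A/B)$ for some $B$. Since
$V=q^{-1}(q(V))$, the set $q(V)$ is an irreducible subvariety of dimension
less than $\dim V$, and $q(V)\cap q(\Gamma)$ is dense in it. By induction
$q(V)$ is a translate of an algebraic subgroup, and hence so is $V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}
\label{sec:finite}

\noindent
Enlarging $K$, and replacing $S$ by the places above it, we may assume that
$V$ is defined over $K$. Embed $A$ in $\bP^N$ over $K$ by a symmetric very
ample line bundle $L$. For a place $v$ of $K$, let $|\cdot|_v$ extend the
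standard absolute value on $\mathbb{Q}$. For a form $F$ of degree $e$ over $K$
and a point $x=[a_0:\dots:a_N]\in A(K)$, put
\[
\|F(x)\|_v=\frac{|F(a_0,\dots,a_N)|_v}{\max_j|a_j|_v^{\,e}}.
\]
This is a bounded function of $x$. Our first input is Faltings' approximation
theorem, stated for the divisor cut out on $A$ by $F$.

\begin{theorem}[{\cite[Theorem~2]{Fal91}}]
\label{thm:faltings}
Fix $F$, $v$ and $\varepsilon>0$. Then
\[
-\log\|F(x)\|_v\leq\varepsilon h(x)+O(1)
\]
for all $x\in A(K)$ with $F(x)\neq0$.
\end{theorem}

Our second input is Vojta's inequality. It originates in \cite{Voj91} for
curves and in \cite{Fal91,Fal94} in higher dimension. We use R\'emond's
formulation, which is also reproduced in \cite[Theorem~3.1(1)]{Ge22}. Note
that it concerns all algebraic points.

\begin{theorem}[{\cite[Th\'eor\`eme~1.1]{Rem00}}]
\label{thm:vojta}
Let $Y$ be an irreducible subvariety of dimension $r$ of an abelian variety
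$A'$ over $\Qbar$. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the
N\'eron--Tate inner product and norm on $A'(\Qbar)\otimes\bR$ attached to a
symmetric ample line bundle. There is a constant $c>1$ such that no points
$y_0,\dots,y_r\in Y\setminus Z(Y)$ satisfy $|y_0|\geq c$ and
\[
|y_{i+1}|\geq c\,|y_i|,\qquad
\langle y_i,y_{i+1}\rangle\geq(1-1/c)\,|y_i|\,|y_{i+1}|
\qquad(0\leq i<r).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $(t_n,x_n)\in\cO_S\times A(K)$ is an infinite sequence of
distinct points of $V\setminus Z(V)$.

\smallskip
\emph{Step 1. The height of $t_n$ is negligible.}
The variety $V$ is cut out in $\Ga\times A$ by finitely many polynomials of
the form $P(T,X)=\sum_iF_i(X)T^i$, where the $F_i$ are forms over $K$ of a
common degree. As $(t_n,x_n)\notin Z(V)$, the line $\Ga\times\{x_n\}$ is not
contained in $V$, so $P(T,x_n)$ is a nonzero polynomial for one of these $P$.
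After passing to a subsequence, the same $P$ serves for all $n$, and the
degree $d$ of $P(T,x_n)$ does not depend on $n$. Since $t_n$ is a root of
$P(T,x_n)$, no point of $A(K)$ occurs more than $d$ times among the $x_n$.
Hence $h(x_n)\to\infty$ by Northcott's theorem.

For $v\in S$, Cauchy's bound for the roots of a polynomial gives
\[
\max(1,|t_n|_v)\leq
\frac{2\max_{i\leq d}\|F_i(x_n)\|_v}{\|F_d(x_n)\|_v},
\]
and the numerator is bounded. For $v\notin S$ we have $|t_n|_v\leq1$.
Therefore
\begin{equation}
\label{eq:small}
h(t_n)\leq-\sum_{v\in S}\log\|F_d(x_n)\|_v+O(1)=o(h(x_n)),
\end{equation}
where the last estimate is Theorem~\ref{thm:faltings}.

\smallskip
\emph{Step 2. Lifting to a curve of genus $2$.}
Fix a smooth projective curve $C$ of genus $2$, embedded in its Jacobian $J$,
and a nonconstant morphism $\varphi\colon C\to\bP^1$. Choose
$z_n\in C(\Qbar)$ with $\varphi(z_n)=t_n$, and put $y_n=(z_n,x_n)$. Let
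$\overline V$ be the closure of $V$ in $\bP^1\times A$. After passing to a
subsequence, all the $y_n$ lie on one irreducible component $Y$ of
\[
(\varphi\times\mathrm{id})^{-1}(\overline V)\subseteq C\times A
\subseteq J\times A.
\]

No $y_n$ lies in $Z(Y)$. Indeed, suppose $y_n+B\subseteq Y$ for an abelian
subvariety $B$ of $J\times A$. The image of $B$ in $J$ has a translate
contained in $C$, so it is zero because $C$ has genus $2$. Thus
$B=\{0\}\times B'$, and $\{t_n\}\times(x_n+B')$ lies in
$\overline V\cap(\Ga\times A)=V$. Since $(t_n,x_n)\notin Z(V)$, we get $B=0$.

Choose a symmetric ample line bundle $M$ on $J$, and take N\'eron--Tate norms
with respect to $M$, $L$ and $M\boxtimes L$. Then
\[
|y_n|^2=|z_n|^2+|x_n|^2,\qquad |x_n|^2=h(x_n)+O(1).
\]
For a large integer $k$ the bundle $\varphi^*\cO(k)\otimes M^{-1}|_C$ is
ample, so $|z_n|^2\leq k\,h(t_n)+O(1)$. By \eqref{eq:small}, it follows that
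$|z_n|=o(|x_n|)$.

The space $A(K)\otimes\bR$ has finite dimension by the Mordell--Weil theorem,
so we may assume that $x_n/|x_n|$ converges to a unit vector $u$. Then
\[
|y_n|\longrightarrow\infty
\qquad\text{and}\qquad
y_n/|y_n|\longrightarrow(0,u).
\]
Let $r=\dim Y$, and let $c$ be the constant of Theorem~\ref{thm:vojta} for
$Y\subseteq J\times A$. For all large $m$ and $n$ we have $|y_n|\geq c$ and
$\langle y_m,y_n\rangle\geq(1-1/c)|y_m||y_n|$. Among these indices choose
$n_0,\dots,n_r$ successively so that $|y_{n_{i+1}}|\geq c|y_{n_i}|$. The
points $y_{n_0},\dots,y_{n_r}$ contradict Theorem~\ref{thm:vojta}.
\end{proof}

\begin{remark}
\label{rem:integral}
Step~2 has work to do even when $V$ is the graph of a rational function $g$ on
an abelian variety. In that case the argument in the arXiv version of
\cite[\S2]{GHSZ} treats the points $x$ with $g(x)\in\cO_S$ as $S$-integral
with respect to the polar divisor $D$ of $g$. This is valid when $g$ is a
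morphism to $\bP^1$, but it can fail when the zeros and poles of $g$ meet. For
instance, let $E$ be an elliptic curve with $E(K)$ infinite, let $f$ be its
Weierstrass $x$-coordinate, and put $g(P,Q)=f(P)-f(Q)$ on $E\times E$. Then
$D=2(\{0\}\times E+E\times\{0\})$ is ample, so every set of $K$-points that is
$S$-integral with respect to $D$ is finite by \cite{Fal91}. Yet $g(P,P)=0$ for
every nonzero $P\in E(K)$. In the proof above, the integrality of $t_n$ is
used only to obtain \eqref{eq:small}, and common zeros of the $F_i$ cause no
difficulty.
\end{remark}

\end{document}
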